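\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\matF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Vmin}{V_{\mathrm{min}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}

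\begin{document}
\title{Many incommensurable hyperbolic 4-manifolds\\ of minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the hyperbolic $4$-manifolds of minimal volume fall into at least $22$ commensurability classes, and the orientable ones into at least $7$. The twenty classes that we construct are cusped and non-arithmetic. The same construction gives at least $\frac12\sqrt{n!}$ classes of orientable manifolds with Euler characteristic $n$, for every $n\geq1$.
\end{abstract}

\section{Introduction}

All hyperbolic manifolds in this paper are complete and have finite volume. Two of them are \emph{commensurable} if they have a common finite cover.

In dimension four, the Gauss-Bonnet formula reads
$$\mathrm{Vol}(M)=\Vmin\cdot\chi(M),\qquad\text{where}\quad \Vmin=\frac{4\pi^2}{3}.$$
The value $\chi=1$ is attained, as Ratcliffe and Tschantz \cite{RT} showed by exhibiting $1171$ cusped examples. The manifolds of \emph{minimal volume} are therefore those with $\chi=1$. They are finite in number by a theorem of Wang \cite{Wang}, so it makes sense to ask how many commensurability classes they form.

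The examples of \cite{RT} lie in a single class, and Martelli \cite{Mar} asked whether there is any other. Riolo and Slavich \cite[Theorem 1.1]{RS} answered by proving that there are two classes of cusped arithmetic manifolds which contain an orientable manifold of minimal volume. They are the classes of the ideal $24$-cell and of the ideal rectified $5$-cell. The same paper gives non-arithmetic manifolds with $\chi=3$ (non-orientable) and $\chi=5$ (orientable). Later, Riolo \cite{Riolo} found a further arithmetic class with $\chi=2$. His list of the known classes still has only two entries with $\chi=1$, and we have found no others in the literature. Our main result is the following:

\begin{teo}\label{teo:main}
There exist twenty pairwise incommensurable, cusped, non-arithmetic hyperbolic $4$-manifolds of minimal volume, five of which are orientable.

Hence the hyperbolic $4$-manifolds of minimal volume form at least $22$ commensurability classes, and at least $7$ of these contain an orientable manifold of minimal volume.
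\end{teo}

The second sentence follows from the first by adding the two arithmetic classes of \cite{RS}.

A hyperbolic $4$-manifold with totally geodesic boundary already has volume at least $\Vmin$. So there is no room to interbreed two pieces as Gromov and Piatetski-Shapiro do \cite{GPS}. Instead, we glue the boundary of a single arithmetic piece to itself, through an isometry that multiplies its rational structure by $\sqrt2$. That such gluings destroy arithmeticity in even dimensions was discovered by Mila \cite{Mila}. Our pieces are made of $16$ copies of a right-angled polytope from \cite{RT}. They are obtained by colouring the polytope and regluing along a hypersurface, in the spirit of Kolpakov and Slavich \cite{KS}.

To tell the manifolds apart, we prove that their commensurability classes remember the gluing. An argument adapted from Raimbault \cite{Rai} and Gelander and Levit \cite{GL} recovers the hypersurface along which the boundary was glued. The tangencies between its lifts then recover a unimodular lattice, and with it the whole tessellation. What remains is linear algebra over $\matF_2$. No computer calculation is needed.

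The construction also works in every other volume:

\begin{teo}\label{teo:all}
For every integer $n\geq1$, the cusped, orientable, non-arithmetic hyperbolic $4$-manifolds with $\chi=n$ form at least $\frac12\sqrt{n!}$ commensurability classes.
\end{teo}

Gelander and Levit \cite{GL} proved that there are at least $v^{av}$ classes with volume at most $v$, for some $a>0$ and all large $v$. Theorem \ref{teo:all} is an explicit version in dimension four, in which the volume is prescribed exactly. By \cite{BGLM}, the growth type $n^{an}$ is the largest possible.

On the other hand, we do not claim that the numbers in Theorem \ref{teo:main} are sharp. We have not determined the exact number of classes of minimal volume, nor whether some of them consist of closed manifolds.

The paper is organized as follows. Section \ref{sec:polytope} describes the polytope and the gluing isometry. The twenty manifolds are built in Section \ref{sec:manifolds} and distinguished in Section \ref{sec:comm}, where Theorem \ref{teo:main} is proved. Section \ref{sec:larger} contains the proof of Theorem \ref{teo:all}.

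\section{A right-angled polytope}\label{sec:polytope}

In this section we introduce the polytope $\calP$ and the manifolds obtained by colouring it. We then describe two $3$-manifolds, tessellated by a facet of $\calP$, that have an irrational symmetry.

\subsection{The polytope $\calP$}

Let $\matR^{1,4}$ be the Minkowski space, with product $\langle\ ,\ \rangle$ and orthonormal basis $e_0,\dots,e_4$, where $\langle e_0,e_0\rangle=-1$. Let $L$ be the unimodular lattice generated by this basis. We use the hyperboloid model of $\matH^4$, and regard its isometries as linear maps.

To each of the ten pairs $I\subset\{1,\dots,5\}$ we assign a vector $n_I\in L$, by setting
$$n_{j5}=-e_j,\qquad n_{jk}=e_0+e_l+e_m\qquad\text{for }\{j,k,l,m\}=\{1,2,3,4\}.$$
These vectors generate $L$ and satisfy
\begin{equation}\label{eq:gram}
\langle n_I,n_J\rangle=|I\cap J|-1 .
\end{equation}

\begin{defn}
Let $\calP=\{p\in\matH^4\mid\langle p,n_I\rangle\leq0\text{ for all }I\}$. We denote by $F_I$ its facet with outward normal $n_I$, and by $R_I$ the reflection in $F_I$.
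\end{defn}

Ratcliffe and Tschantz \cite[Section 4]{RT} (see also \cite{Mar}) proved that $\calP$ is a right-angled polytope of volume $\Vmin/16$, and that the $R_I$ generate the group of isometries of $\matH^4$ which preserve $L$ and act trivially on $L/2L$. This group is normal in the stabiliser of $L$. Hence \emph{every isometry preserving $L$ preserves the tessellation of $\matH^4$ obtained by reflecting $\calP$}.

\paragraph{The faces.}
Some facets have a common point in $\matH^4$ exactly when any two of their index pairs meet. The maximal such families are the five \emph{stars} $\{F_{jk}\}_{k\neq j}$, which give the finite vertices, and the ten \emph{triangles} $\{F_{jk},F_{kl},F_{jl}\}$, which give edges with two ideal ends. The five ideal vertices are represented by the light-like vectors
$$u_j=n_I+n_J,\qquad\text{where }I\sqcup J=\{1,\dots,5\}\setminus\{j\}.$$
This sum does not depend on the choice of $I$ and $J$. We have $\langle u_j,u_k\rangle=-1$ for $j\neq k$, and $\langle u_j,n_I\rangle$ is $-1$ if $j\in I$ and $0$ otherwise. The facet $F_I$ is a triangular bipyramid, whose equator is the ideal triangle with vertices $u_j$, $j\notin I$.

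\paragraph{Symmetries.}
By \eqref{eq:gram}, the symmetry group of $\calP$ is the group $\mathfrak S_5$ that permutes the indices. It preserves $L$, and the transpositions act as reflections.

\paragraph{The chambers.}
The mirrors of $(12)$ and $(45)$ cut $F_{12}$ into four tetrahedra, which we call \emph{chambers}. Let $\calT$ be the one whose outward unit normals in $n_{12}^\perp$ are
$$m_1=n_{13},\qquad m_2=\frac{n_{23}-n_{13}}{\sqrt2},\qquad m_3=n_{14},\qquad m_4=\frac{n_{15}-n_{14}}{\sqrt2}.$$
We number its faces accordingly. Faces $1$ and $3$ lie in $\partial F_{12}$, while faces $2$ and $4$ lie in the mirrors of $(12)$ and $(45)$. The four chambers are $(12)^h(45)^i\,\calT$, with $h,i\in\matF_2$.

By \eqref{eq:gram}, consecutive faces of $\calT$ meet with angle $\pi/4$ and the others are orthogonal. Therefore the linear map
$$\theta\colon\quad m_1\leftrightarrow m_4,\quad m_2\leftrightarrow m_3$$
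is an orientation-preserving involution of $\calT$. Each of its fixed points lies in the interior of $\calT$, or in the interior of one of the two edges $1\cap4$ and $2\cap 3$. The rational space $E_0=(L\otimes\matQ)\cap n_{12}^\perp$ has basis $m_1,\sqrt2m_2,m_3,\sqrt2m_4$, so that
\begin{equation}\label{eq:sqrt2}
\theta(E_0)=\sqrt2\,E_0 .
\end{equation}

\subsection{Colourings}

We recall a standard construction \cite{Ves,DJ,KS}. Leave some pairwise disjoint facets of $\calP$ uncoloured, and give each other facet $F_I$ a \emph{colour} $\lambda_I$ in an $\matF_2$-vector space $V$. We require that the colours span $V$, and that they are linearly independent on each star and on each triangle. Then
$$\calP\times V\big/\sim,\qquad\text{where }(p,x)\sim(p,x+\lambda_I)\text{ for }p\in F_I,$$
is a connected hyperbolic manifold. It is tessellated by $|V|$ copies of $\calP$, called \emph{tiles}, and its totally geodesic boundary lies over the uncoloured facets.

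Suppose that $\sigma\in\mathfrak S_5$ preserves the set of uncoloured facets, and permutes the colours through a linear automorphism of $V$, again denoted by $\sigma$. For each $t\in V$ we get an isometry
$$(\sigma,t)\colon(p,x)\mapsto(\sigma p,\sigma x+t).$$
Let $V_p$ be the span of the colours of the facets that contain $p$. Clearly,
\begin{equation}\label{eq:fixed}
(\sigma,t)\text{ has a fixed point}\iff t\in\im(\sigma+1)+V_p\ \text{ for some }p\text{ with }\sigma p=p .
\end{equation}
The same applies to the part of the boundary that lies over an uncoloured facet $F$. In that case $\sigma$ only needs to preserve $F$ and to permute linearly the colours of the facets adjacent to $F$.

\subsection{An irrational symmetry}\label{sec:sigma}

In all our colourings $F_{12}$ is uncoloured, and its six neighbours have colours
\begin{equation}\label{eq:colours}
\begin{array}{lll}
\lambda_{13}=b,&\lambda_{14}=a,&\lambda_{15}=a+c,\\
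\lambda_{23}=b+c,\quad&\lambda_{24}=a+d,\quad&\lambda_{25}=a+c+d.
\end{array}
\end{equation}
Either $a,b,c$ are independent and $d=c$, or $a,b,c,d$ are independent. Each boundary component over $F_{12}$ is then a $3$-manifold made of $8$ or $16$ copies of $F_{12}$, which we call $\Sigma_8$ or $\Sigma_{16}$, respectively.

Given \eqref{eq:colours}, the independence condition holds provided that the following sets are independent, uncoloured facets being omitted:
\begin{equation}\label{eq:check}
\begin{gathered}
\{b,\,b+c,\,\lambda_{34},\,\lambda_{35}\},\quad\{a,\,a+d,\,\lambda_{34},\,\lambda_{45}\},\quad\{a+c,\,a+c+d,\,\lambda_{35},\,\lambda_{45}\},\\
\{a,\,b,\,\lambda_{34}\},\quad\{a+d,\,b+c,\,\lambda_{34}\},\quad\{a+c,\,b,\,\lambda_{35}\},\quad\{a+c+d,\,b+c,\,\lambda_{35}\},\\
\{a,\,a+c,\,\lambda_{45}\},\quad\{a+d,\,a+c+d,\,\lambda_{45}\},\quad\{\lambda_{34},\,\lambda_{35},\,\lambda_{45}\}.
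\end{gathered}
\end{equation}

Let $\Sigma$ be $\Sigma_8$ or $\Sigma_{16}$. We label its copies of $F_{12}$ by the vectors
$$x=\alpha a+\beta b+y,\qquad\alpha,\beta\in\matF_2,\quad y\in\spn(c,d),$$
and denote by $(x,h,i)$ the chamber $(12)^h(45)^i\,\calT$ of the copy $x$. Each chamber is identified with $\calT$ in the obvious way. We set
\begin{equation}\label{eq:Theta}
\Theta(\alpha a+\beta b+y,\ h,\ i)=\big(ha+ib+y+\alpha h\,d+(\alpha i+\beta h)\,c,\ \alpha,\ \beta\big).
\end{equation}
For a vector $z$, the map $\Theta+z$ is $\Theta$ followed by the translation by $z$.

\begin{lemma}\label{lemma:Theta}
Sending each chamber to its image under $\Theta$ via $\theta$ defines an isometric involution of $\Sigma$. On $\Sigma_{16}$, the isometries $\Theta+c$ and $\Theta+(c+d)$ are involutions without fixed points.
\end{lemma}

\begin{proof}
Let $s_k$ be the permutation of the chambers given by crossing face $k$. By \eqref{eq:colours},
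\begin{align*}
s_1(x,h,i)&=(x+b+hc,\ h,\ i),& s_2(x,h,i)&=(x,\ h+1,\ i),\\
s_3(x,h,i)&=(x+a+hd+ic,\ h,\ i),& s_4(x,h,i)&=(x,\ h,\ i+1).
\end{align*}
The expression $y+\alpha h\,d+(\alpha i+\beta h)\,c$ is invariant under $s_1$ and $s_3$. Hence $\Theta s_1=s_4\Theta$ and $\Theta s_3=s_2\Theta$. The term $\alpha h\,d+(\alpha i+\beta h)\,c$ is unchanged when $(\alpha,\beta)$ and $(h,i)$ are swapped, so $\Theta^2=\id$. Thus $\Theta s_k=s_{5-k}\Theta$ for all $k$, which proves the first assertion.

Let $z\in\spn(c,d)$. Since $\Theta$ commutes with the translation by $z$, the map $\Theta+z$ is an involution. If it has a fixed point, we claim that it preserves a chamber. This is clear if the point is interior to a chamber. Otherwise the point is interior to an edge, which is surrounded by a cycle of $4$ or $8$ chambers. Two kinds of adjacency alternate along the cycle, and our involution exchanges them. It is not the half-turn of the cycle, since this moves by an even number of steps. So it is a reflection of the cycle that fixes no adjacency, and hence fixes two chambers.

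By \eqref{eq:Theta}, a chamber is preserved only if $(h,i)=(\alpha,\beta)$ and $z=\alpha d$. On $\Sigma_{16}$ this excludes $z=c$ and $z=c+d$.
\end{proof}

\section{Twenty manifolds of minimal volume}\label{sec:manifolds}

Each manifold is built in two steps. We first make a \emph{block}, that is, a connected manifold with totally geodesic boundary tessellated by $16$ copies of $\calP$. We then glue its boundary to itself by means of $\Theta$. The result is a cusped hyperbolic manifold of volume $\Vmin$. We shall often use that a totally geodesic boundary component can be glued to itself through an isometric involution without fixed points.

\subsection{The first family}\label{sec:first}

Let $V$ have basis $a,b,c,v,w$. Leave $F_{12}$ and $F_{34}$ uncoloured, use \eqref{eq:colours} with $d=c$, and set
$$\lambda_{35}=v,\qquad\lambda_{45}=w.$$
The sets \eqref{eq:check} are independent, so we get a manifold $\calZ$ with $32$ tiles. Its boundary consists of four copies of $\Sigma_8$ over $F_{12}$, and of one component $S$ over $F_{34}$.

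The symmetry $(12)$ permutes all the colours, and $(34)$ permutes those of the facets adjacent to $F_{34}$. The corresponding linear maps fix $c$, and are given by
$$(12)\colon\ a\mapsto a+c,\quad b\mapsto b+c,\quad v\mapsto v,\quad w\mapsto w;\qquad\qquad(34)\colon\ a\leftrightarrow b,\quad v\leftrightarrow w.$$
Each row of the following table thus defines an isometry $g$ of $\calZ$ and an isometry $f$ of $S$.
$$\begin{array}{c|l|l}
r&\qquad g&\qquad f\\\hline
1&\big(\id,\ a+b+v+w\big)&\big((34),\ c\big)\\[2pt]
2&\big(\id,\ a+b+c+v+w\big)&\big((12)(34),\ c\big)\\[2pt]
3&\big((12),\ a+b+c+v+w\big)&\big((34),\ c\big)\\[2pt]
4&\big(\id,\ a+b+v+w\big)&\big((34),\ b+v\big)
\end{array}$$

\begin{lemma}
In each row, $g$ is an involution of $\calZ$ without fixed points, and $f$ induces an involution of $S/_g$ without fixed points.
\end{lemma}

\begin{proof}
The vectors $c$ and $a+b+v+w$ are fixed by $(12)$ and $(34)$. So $g$ is an involution, and in the first three rows $f$ is an involution commuting with $g$. In the last row $f^2=g$.

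The image of $(12)+1$ is spanned by $c$. By \eqref{eq:fixed}, if $g$ had a fixed point, some $V_p$ would contain a vector involving each of $a$, $v$ and $w$. Then $p\in F_{35}\cap F_{45}$. The only other coloured facets that can contain $p$ are $F_{15}$ and $F_{25}$, so $V_p\subset\spn(a,c,v,w)$. But the vector in question also involves $b$, which is a contradiction.

It remains to show that $f$ and $fg$ have no fixed point on $S$. In the last row this holds because both have square $g$. In the other rows, both have the form $(\sigma,t)$ with $t\in c+\im(\sigma+1)$, and there are two cases.
\begin{itemize}
\item If $\sigma=(34)$, then $\im(\sigma+1)=\spn(a+b,v+w)$. The fixed set of $\sigma$ in $F_{34}$ is the equatorial triangle. For a point $p$ of it, $V_p$ is contained in $\spn(a,b)$, in $\spn(a+c,b+c)$ or in $\spn(v,w)$.
\item If $\sigma=(12)(34)$, then $\im(\sigma+1)=\spn(a+b+c,v+w)$. The fixed set of $\sigma$ in $F_{34}$ is the altitude of the equatorial triangle from $u_5$. For a point $p$ of it, $V_p\subset\spn(v,w)$.
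\end{itemize}
In both cases $c\notin\im(\sigma+1)+V_p$, and we conclude by \eqref{eq:fixed}.
\end{proof}

Let $\calX_r$ be the block obtained from $\calZ/_g$ by gluing $S/_g$ to itself through $f$. We represent its $16$ tiles by the vectors
\begin{equation}\label{eq:tiles}
x+\eta v,\qquad x\in\spn(a,b,c),\quad\eta\in\matF_2 .
\end{equation}
The boundary of $\calX_r$ has two components $\Sigma^0$ and $\Sigma^1$, according to the value of $\eta$. Both are identified with $\Sigma_8$ through the label $x$.

\begin{defn}\label{def:M}
For $q=q_1a+q_2b$, let $\calM_{r,q}$ be obtained from $\calX_r$ by gluing $\Sigma^0$ to $\Sigma^1$ through $\Theta+q$. The \emph{first family} consists of the twelve manifolds
$$\calM_{1,q}\ \text{ and }\ \calM_{3,q}\ \text{ for all }q,\qquad\calM_{2,q}\ \text{ for }q_1\neq q_2,\qquad\calM_{4,q}\ \text{ for }q_1=q_2 .$$
\end{defn}

\begin{lemma}\label{lemma:orientable}
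If $q_1=q_2$, then $\calM_{1,q}$ and $\calM_{4,q}$ are orientable.
\end{lemma}

\begin{proof}
Let $o\colon V\to\matF_2$ be the linear form that equals $1$ on $a,b,v,w$ and $0$ on $c$. It equals $1$ on every colour, so giving the tile $x$ the sign $(-1)^{o(x)}$ orients $\calZ$. In rows $1$ and $4$, the maps $g$ and $f$ preserve the function $o$. Therefore $g$ preserves the orientation of $\calZ$, while $f$ reverses that of $S$, because $(34)$ is a reflection. So $\calX_1$ and $\calX_4$ are oriented.

With respect to $\calT$, the chamber $(x,h,i)$ of $\Sigma^\eta$ has orientation $(-1)^{\eta+\alpha+\beta+h+i}$. By \eqref{eq:Theta}, the gluing map changes the exponent by $1+q_1+q_2$. As $\theta$ preserves the orientation of $\calT$, the gluing map reverses the boundary orientation when $q_1=q_2$.
\end{proof}

\subsection{The second family}\label{sec:second}

Let now $V$ have basis $a,b,c,d$, and write $x_a,x_b,x_c,x_d$ for the coordinates of $x\in V$. Leave $F_{12}$ and $F_{34}$ uncoloured, use \eqref{eq:colours}, set $\lambda_{45}=b$, and take $\lambda_{35}$ from the following table, whose other columns are explained below.
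$$\begin{array}{c|c|c|c}
\lambda_{35}&\ell(x)&t&z\\\hline
a&x_c+x_d&b\ \text{ or }\ c+d&c\ \text{ or }\ c+d\\[2pt]
b+c+d&x_a+x_c&b\ \text{ or }\ d&c
\end{array}$$
In both rows the sets \eqref{eq:check} are independent. We get a manifold with $16$ tiles, bounded by a copy of $\Sigma_{16}$ over $F_{12}$ and by one component over $F_{34}$.

The symmetry $\sigma=(15)(34)$ preserves $F_{34}$ and permutes its neighbours as follows:
$$F_{13}\leftrightarrow F_{45},\qquad F_{14}\leftrightarrow F_{35},\qquad F_{23}\leftrightarrow F_{24}.$$
In both rows, the resulting permutation of the colours is induced by the linear map
\begin{equation}\label{eq:sigma}
\sigma x=x+\ell(x)\,(a+b+c+d).
\end{equation}
Each $t$ in the table has $\ell(t)=0$, so $(\sigma,t)$ is an involution of the component over $F_{34}$. The fixed set of $\sigma$ in $F_{34}$ is the altitude of the equatorial triangle from $u_2$, whose foot lies on $F_{23}\cap F_{24}$. For a point $p$ of it we have
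$$\im(\sigma+1)+V_p\subset\spn(b+c,\ a+d),$$
and this space does not contain $t$. By \eqref{eq:fixed}, the involution $(\sigma,t)$ has no fixed point. Using it to glue that component to itself, we obtain a block with boundary $\Sigma_{16}$.

\begin{defn}
The \emph{second family} consists of the six manifolds $\calN$ obtained by choosing a row of the table and a pair $(t,z)$ from that row, and gluing the boundary of the block to itself through $\Theta+z$.
\end{defn}

These are indeed manifolds, by Lemma \ref{lemma:Theta}.

\subsection{Two more manifolds}

\paragraph{The manifold $\calA$.}
Let $V$ have basis $a,b,c,v$. Leave only $F_{12}$ uncoloured, use \eqref{eq:colours} with $d=c$, and set
$$\lambda_{34}=a+b+v,\qquad\lambda_{35}=v,\qquad\lambda_{45}=b .$$
The sets \eqref{eq:check} are independent. We get a block with tiles \eqref{eq:tiles} and boundary $\Sigma^0\sqcup\Sigma^1$, and we define $\calA$ by gluing $\Sigma^0$ to $\Sigma^1$ through $\Theta$. The form $o$ again equals $1$ on every colour, so $\calA$ is orientable by the proof of Lemma \ref{lemma:orientable}.

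\paragraph{The manifold $\calB$.}
Let $V$ have basis $a,b,c,d$. Leave $F_{12}$ and $F_{45}$ uncoloured, use \eqref{eq:colours}, and set
$$\lambda_{34}=a+b+c,\qquad\lambda_{35}=a+b+c+d .$$
The sets \eqref{eq:check} are independent. Identify $F_{45}$ with $F_{12}$ through the symmetry $(14)(25)$. The colours around $F_{45}$ are then given by \eqref{eq:colours}, with the basis $(a,\,a+b+c,\,d,\,c)$ in place of $(a,b,c,d)$. So the block is bounded by two copies of $\Sigma_{16}$. We define $\calB$ by gluing each copy to itself through the involution $\Theta+c$ of $\Sigma_{16}$.

\section{Commensurability}\label{sec:comm}

Let $M=\matH^4/_\Gamma$ be one of the twenty manifolds. The boundary of the block becomes a properly embedded, totally geodesic hypersurface of $M$. It lifts to a locally finite family $\calW$ of disjoint hyperplanes, which we call \emph{walls}. The closure of a component of the complement of the walls is a \emph{piece}; it is a universal cover of the block. Tiles and chambers lift to $\matH^4$ as well.

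Every tile $Q\subset\matH^4$ comes with a \emph{standard parametrisation} $\omega\colon\calP\to Q$. If two tiles of a piece are adjacent along $\omega(F_I)$, their standard parametrisations are related by
\begin{equation}\label{eq:transition}
\omega'=\omega\circ R_I\circ\sigma .
\end{equation}
By construction $\sigma\in\{\id,(12)\}$, with two exceptions, both for $I=34$. In the first family, $\sigma$ is then $(34)$ or $(12)(34)$. In the second family, $\sigma$ is then $(15)(34)$.

In particular, the lattice $L_Y=\omega(L)$ is the same for all tiles of a piece $Y$, and it is preserved by the stabiliser of $Y$ in $\Gamma$. We set $E_Y=L_Y\otimes\matQ$.

\subsection{The walls}

Our first goal is to show that the walls depend only on the commensurability class. The next lemma is a variant of an argument in \cite[Lemma 3.5]{GL}; see also \cite{GPS,Rai}.

\begin{lemma}\label{lemma:overlap}
Let $\Gamma_0$ be a torsion-free lattice, and let $\calW$ and $\calW'$ be the lifts of two non-empty, properly embedded, totally geodesic hypersurfaces of $\matH^4/_{\Gamma_0}$. Let $Y$ and $Y'$ be pieces for $\calW$ and $\calW'$ such that $C=Y\cap Y'$ has non-empty interior. Then the stabiliser $\Delta$ of $C$ in $\Gamma_0$ acts irreducibly on $\matR^{1,4}$.
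\end{lemma}

\begin{proof}
At most two hyperplanes of $\calW\cup\calW'$ pass through any point. So each facet of the convex polyhedron $C$ is either a whole hyperplane, or a region of a hyperplane bounded by whole planes. We call these hyperplanes and planes the \emph{minimal faces} of $C$.

In a hyperbolic manifold of finite volume, a properly embedded totally geodesic submanifold of dimension at least two has finite volume \cite[Proposition 3.4]{GL}. This applies to our two hypersurfaces and to the components of their intersection. Hence $C$, its facets and its minimal faces all have finite volume modulo their stabilisers in $\Gamma_0$. A finite-index subgroup of the stabiliser of a minimal face lies in $\Delta$. It follows that $\Delta$ fixes no point of $\partial_\infty\matH^4$, and that its limit set contains the ideal boundary of every minimal face.

Suppose that $\Delta$ preserves a proper non-zero subspace $E$. Then $E$ is non-degenerate, for otherwise $E\cap E^\perp$ would be an invariant light-like line. So $E$ or $E^\perp$ meets $\matH^4$ in an invariant proper subspace, whose closure contains the limit set. Consequently all minimal faces lie in one hyperplane $H$.

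A facet of $C$ that is not contained in $H$ must then be bounded by a single plane, so it is a half-space of a hyperplane. If there is no such facet, $C$ is a half-space of $\matH^4$. Both cases are impossible, because a half-space has infinite volume modulo any discrete group that preserves it.
\end{proof}

\begin{prop}\label{prop:walls}
Let $\matH^4/_\Gamma$ and $\matH^4/_{\Gamma'}$ be among the twenty manifolds, possibly isometric. If $\Gamma_0=\Gamma\cap\Gamma'$ has finite index in both $\Gamma$ and $\Gamma'$, then they have the same walls. Moreover, the twenty manifolds are non-arithmetic.
\end{prop}

\begin{proof}
Let $Y$ and $Y'$ be pieces for $\Gamma$ and $\Gamma'$ whose interiors meet. We claim that $E_{Y'}=\mu E_Y$ for some $\mu\in\matR$. The group $\Delta$ of Lemma \ref{lemma:overlap} preserves $Y$ and $Y'$, hence $E_Y$ and $E_{Y'}$. It acts irreducibly in odd dimension, so its commutant is $\matR$, and $\Delta$ spans $\mathrm{End}(\matR^{1,4})$ over $\matR$. The rational span of $\Delta$ therefore equals both $\mathrm{End}_\matQ(E_Y)$ and $\mathrm{End}_\matQ(E_{Y'})$. Applying the rank-one elements of $\mathrm{End}_\matQ(E_Y)$ to a non-zero vector of $E_{Y'}$ gives $\mu E_Y\subset E_{Y'}$ for some $\mu\neq0$. The claim follows by comparing dimensions.

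Suppose now that a wall $W$ for $\Gamma$ is not a wall for $\Gamma'$. Then $W$ meets the interior of some piece $Y'$, and so do the two pieces $Y_1$ and $Y_2$ adjacent to $W$. By the claim, $E_{Y_2}=\mu E_{Y_1}$ for some $\mu$. The unit normal $n$ of $W$ lies in both spaces, so $\mu$ is rational and $E_{Y_1}=E_{Y_2}$. However, the chambers on the two sides of $W$ are glued via $\theta$, and \eqref{eq:sqrt2} gives
$$E_{Y_2}\cap n^\perp=\sqrt2\,\big(E_{Y_1}\cap n^\perp\big).$$
This contradiction and the symmetric one prove the first assertion.

Taking $\Gamma'$ conjugate to $\Gamma$, we see that the commensurator of $\Gamma$ preserves the locally finite family $\calW$. So $\Gamma$ is not arithmetic, because the commensurator of an arithmetic lattice is dense in the identity component of $\mathrm{Isom}(\matH^4)$; see \cite{Margulis}.
\end{proof}

\subsection{The tiles}

We now recover the tiles from the walls. By the \emph{normals} of a piece $Y$ we mean the outward unit normals of the walls that bound it. They belong to $L_Y$. Two normals $n,n'$ are \emph{tangent} if $\langle n,n'\rangle=-1$, that is, if their walls are tangent at infinity.

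\begin{lemma}\label{lemma:lattice}
Let $M\neq\calB$, and let $Y$ be a piece. Let $N_Y$ be the group generated by the normals of $Y$ and by the vectors $(n+n')/2$, for all pairs of tangent normals $n,n'$. Then $L_Y$ is the unique unimodular lattice of $\matR^{1,4}$ that contains $N_Y$.
\end{lemma}

\begin{proof}
We may assume that $\calP$ is a tile of $Y$, parametrised by the identity, so that $L_Y=L$. The reflections $R_I$ act trivially on $L/2L$. By \eqref{eq:transition}, every normal of $Y$ is therefore congruent modulo $2L$ to $n_{12}$ or, in the second family, to one of $n_{12}$ and $n_{25}$. Since $\langle n_{12},n_{25}\rangle=0$, tangent normals are congruent to each other. Hence $N_Y\subset L$.

By \eqref{eq:transition}, the tiles adjacent to $\calP$ along $F_{45}$ and $F_{35}$ give the normals $n_{12}+2n_{45}$ and $n_{12}+2n_{35}$. Both are tangent to $n_{12}$, so $u_3,u_4\in N_Y$. The same argument for the tiles adjacent to $\calP$ along $F_{13}$ and $F_{23}$ shows that $N_Y$ contains
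$$R_{13}u_3=u_3+2n_{13}\qquad\text{and}\qquad R_{23}u_3=u_3+2n_{23}.$$
As $u_4=n_{13}+n_{25}=n_{23}+n_{15}$, we conclude that
$$n_{12},\ u_3,\ u_4,\ 2n_{15},\ 2n_{25}\in N_Y .$$

Let $L'\supset N_Y$ be unimodular. The first three vectors generate a unimodular lattice that contains a time-like vector. Its orthogonal complement in $L'$ is thus positive definite, unimodular and of rank two, hence isometric to $\matZ^2$. This complement contains $2n_{15}$ and $2n_{25}$, and every vector of length $2$ in $\matZ^2$ is twice a vector of $\matZ^2$. So $L'$ contains $n_{12},u_3,u_4,n_{15},n_{25}$. These five vectors have a Gram matrix of determinant $-1$, so they form a basis of $L'$. This determines $L'$.
\end{proof}

\begin{prop}\label{prop:tiles}
In the setting of Proposition \ref{prop:walls}, either both manifolds are $\calB$, or neither is. In the latter case, $\Gamma$ and $\Gamma'$ have the same tiles and the same chambers in $\matH^4$.
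\end{prop}

\begin{proof}
The two groups have the same pieces, by Proposition \ref{prop:walls}. A piece of $\calB$ has three pairwise tangent normals, namely $n_{12}$, $n_{45}$ and $n_{12}+2n_{34}$. For the other manifolds this cannot happen. Indeed, three such normals $n,n',n''$ would give two vectors $(n+n')/2$ and $(n+n'')/2$ of $L_Y$ with product $-1/2$. This proves the first assertion.

If neither manifold is $\calB$, Lemma \ref{lemma:lattice} shows that $L_Y$ is determined by the subset $Y$ of $\matH^4$. In turn $L_Y$ determines the tiles of $Y$, because the isometries preserving $L$ preserve the tessellation generated by $\calP$.

Finally, each wall is tessellated in two ways by facets of tiles, one for each side. Faces $1$ and $3$ of a chamber lie in the boundary of a facet from one side. Since $\theta$ exchanges them with faces $4$ and $2$, the latter lie in the boundary of a facet from the other side. So the chambers are the cells of the common refinement of the two tessellations.
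\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}\label{sec:proof}

By Proposition \ref{prop:walls}, the twenty manifolds are non-arithmetic. Five of them are orientable, namely $\calA$ and the four of Lemma \ref{lemma:orientable}. It remains to show that they are pairwise incommensurable.

Proposition \ref{prop:tiles} separates $\calB$ from the others. It also says that, for the other nineteen, anything defined in terms of the walls, tiles and chambers in $\matH^4$ is a commensurability invariant.

\paragraph{Twisted facets.}
Each tile $Q$ has exactly one \emph{wall facet}, which is divided into four chambers. Call any other facet of $Q$ \emph{twisted} if the reflection in it does not map the chambers of $Q$ to those of the adjacent tile. The symmetries of $\calP$ that preserve the set of its chambers form the group $\langle(12),(45)\rangle$. By \eqref{eq:transition}, we have the following.
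\begin{itemize}
\item In $\calA$, no facet is twisted.
\item In the first family, only $F_{34}$ is twisted, and the reflection in it maps the wall facet of $Q$ to that of the adjacent tile.
\item In the second family, only $F_{34}$ is twisted, and the reflection in it maps the facet $F_{25}$ of $Q$ to the wall facet of the adjacent tile.
\end{itemize}
This separates $\calA$ and the two families from one another.

\paragraph{The first family.}
A \emph{frame} is an isometry $\omega$ from $\calP$ to a tile that maps chambers to chambers and $F_{34}$ to the twisted facet. Each tile has two frames, obtained by composing its standard parametrisation with $(12)^h$, for $h\in\matF_2$. Thus a frame has \emph{coordinates} $(\eta,\alpha,\beta,h)$, where $\eta,\alpha,\beta$ come from the label \eqref{eq:tiles} of its tile. The coordinates need not be invariant under commensurability, but the following operations on frames are.
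\begin{itemize}
\item The frame $\rho\omega=\omega\circ R_{35}$.
\item The frame $\varphi\omega=\omega\circ R_{34}\circ(34)$.
\item The frame $\omega^*$ and the number $\xi_1(\omega)\in\matF_2$, defined by requiring that $\omega^*$ lies on the other side of the wall and that $\omega^*\big((45)^{\xi_1(\omega)}\calT\big)=\omega(\calT)$.
\end{itemize}

Let us express them in coordinates for $\calM_{r,q}$. The operation $\rho$ changes $\eta$ and nothing else. To compute $\varphi$, we apply $f$, and then apply $g$ if the new label involves $w$. Each occurrence of $(12)$ changes $h$. From the table in Section \ref{sec:first} we find
\begin{equation}\label{eq:phi}
\eta(\varphi\omega)=\eta+\delta,\qquad\beta(\varphi\omega)=\alpha+\eta+\delta,\qquad h(\varphi\omega)=h+\nu_\eta,
\end{equation}
where $\delta$, $\nu_0$ and $\nu_1$ are as follows:
$$\begin{array}{c|cccc}
r&1&2&3&4\\\hline
\delta&0&0&0&1\\
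(\nu_0,\nu_1)&(0,0)&(1,1)&(0,1)&(0,0)
\end{array}$$
The chamber $\omega(\calT)$ lies over the chamber $(x,h,0)$ of $\Sigma^\eta$. This is glued to $\Theta(x,h,0)+q$ if $\eta=0$, and to $\Theta(x+q,h,0)$ if $\eta=1$. By \eqref{eq:Theta},
\begin{equation}\label{eq:star}
\xi_1(\omega)=\beta+\eta q_2,\qquad\eta(\omega^*)=\eta+1,\qquad\alpha(\omega^*)=h+(\eta+1)q_1 .
\end{equation}

We define two more invariant functions by $\xi_2(\omega)=\xi_1(\varphi\omega)$ and $\xi_3(\omega)=\xi_2(\omega^*)$. From \eqref{eq:phi} and \eqref{eq:star} we get
$$\xi_2=\alpha+(\eta+\delta)(1+q_2),\qquad\xi_3=h+\eta\,(1+q_1+q_2)+\text{constant}.$$
Therefore
\begin{align*}
\xi_1(\rho\omega)+\xi_1(\omega)&=q_2,\\
\xi_3(\rho\omega)+\xi_3(\omega)&=1+q_1+q_2,\\
\xi_3(\varphi\omega)+\xi_3(\omega)&=\nu_\eta+\delta\,(1+q_1+q_2).
\end{align*}
The first two equations show that the commensurability class determines $q$. It also determines the set of values of the third expression, as $\omega$ varies. For the manifolds of Definition \ref{def:M}, this set is $\{0\}$ if $r=1$, it is $\{0,1\}$ if $r=3$, and it is $\{1\}$ if $r=2$ or $4$. The last two cases are told apart by $q_1+q_2$. So the twelve manifolds are pairwise incommensurable.

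\paragraph{The second family.}
Here the standard parametrisation $\omega$ of a tile $Q$ is itself invariant. Indeed, the chambers and the twisted facet determine it up to $(12)$, and we saw above how to recognise $F_{25}$.

Let $\rho Q$ and $\varphi Q$ be the tiles adjacent to $Q$ along $\omega(F_{35})$ and $\omega(F_{34})$. Let $Q^*$ be the tile on the other side of the chamber $\omega(\calT)$. If $Q$ has label $x=\alpha a+\beta b+y$, then $\rho Q$ has label $x+\lambda_{35}$ and $\varphi Q$ has label $\sigma x+t$. By \eqref{eq:Theta}, the chamber $(x,0,0)$ is glued to $(y+z,\alpha,\beta)$. So $\alpha$ and $\beta$ are invariant functions of $Q$, since they give the position of $\omega(\calT)$ among the chambers of $Q^*$. Moreover, $Q^*$ has label $x+z$ when $\alpha=\beta=0$.

By \eqref{eq:sigma}, the invariant function $\gamma(Q)=\alpha(\varphi Q)+\alpha(Q)$ equals $\ell(x)+t_a$, and
\begin{align*}
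\alpha(\rho Q)+\alpha(Q)&=(\lambda_{35})_a,\\
(\alpha+\beta)(\varphi Q)+(\alpha+\beta)(Q)&=t_a+t_b,\\
\gamma(Q^*)+\gamma(Q)&=\ell(z)\qquad\text{whenever }\alpha(Q)=\beta(Q)=0 .
\end{align*}
The first number determines the row of the table in Section \ref{sec:second}, the second determines $t$, and the third determines $z$. So the six manifolds are pairwise incommensurable, and Theorem \ref{teo:main} is proved.\qed

\section{Manifolds of larger volume}\label{sec:larger}

To prove Theorem \ref{teo:all}, we glue several copies of one manifold along a graph in which a single vertex is marked. The marking trick is taken from \cite[Proposition 2.2]{GL}.

\begin{proof}[Proof of Theorem \ref{teo:all}]
Let $g$ and $f$ be as in row $1$ of the table in Section \ref{sec:first}. Take $n$ copies of the oriented manifold $\calZ/_g$, indexed by $j\in\matZ/_{n\matZ}$. The $j$-th copy has three boundary components $\Sigma^0_j$, $\Sigma^1_j$ and $S_j$, the last being a copy of $S/_g$. Given a permutation $\iota$ of $\matZ/_{n\matZ}$ with $\iota^2=\id$, we build a manifold $\calM_\iota$ as follows:
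\begin{itemize}
\item glue $S_j$ to $S_{\iota(j)}$ through $f$;
\item glue $\Sigma^0_{j-1}$ to $\Sigma^1_j$ through $\Theta+(a+b)$ if $j=0$, and through $\Theta$ otherwise.
\end{itemize}
The manifold $\calM_\iota$ is connected and has $16n$ tiles, so $\chi(\calM_\iota)=n$. It is orientable, because all gluing maps reverse the boundary orientation, by the proof of Lemma \ref{lemma:orientable}.

The proofs of Propositions \ref{prop:walls} and \ref{prop:tiles} do not use the number of tiles, and apply without change. So $\calM_\iota$ is non-arithmetic, and the operations $\rho$, $\varphi$, $*$ and $\xi_1$ of Section \ref{sec:proof} are commensurability invariants.

A frame now has an additional coordinate $j$. As in \eqref{eq:star}, we have $\xi_1=\beta+\eta$ if $j=0$, and $\xi_1=\beta$ otherwise. The frames with $j=0$ are therefore characterised by the invariant condition $\xi_1(\rho\omega)\neq\xi_1(\omega)$. Set $\tau\omega=\rho(\omega^*)$. On the coordinates $(j,\eta)$ we have
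$$\tau\colon(j,\eta)\mapsto\big(j+(-1)^\eta,\ \eta\big),\qquad\varphi\colon(j,\eta)\mapsto\big(\iota(j),\ \eta\big).$$
Fix a frame $\omega$ with $j=0$, and let $\varepsilon=(-1)^\eta$. For $0\leq k,l<n$, the frame $\tau^{n-l}\varphi\,\tau^k\omega$ has $j=0$ if and only if $\iota(\varepsilon k)=\varepsilon l$. Hence the commensurability class of $\calM_\iota$ determines $\iota$ up to conjugation by $j\mapsto-j$.

We thus get at least $I_n/2$ classes, where $I_n$ is the number of solutions of $\iota^2=\id$ in $\mathfrak S_n$. Now $I_n$ is the sum of the degrees of the irreducible characters of $\mathfrak S_n$, and the sum of their squares is $n!$. Therefore $I_n\geq\sqrt{n!}$.
\end{proof}

\end{document}
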